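\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\al\alpha
\let\be\beta
\let\ga\gamma
\let\si\sigma
\let\eps\varepsilon
\let\La\Lambda

\def\NP{{\mathbf{NP}}}
\def\MZ{{\mathbb{Z}}}
\def\MF{{\mathbb{F}}}
\newcommand\set[1]{\{ #1 \}}
\newcommand\sgp[1]{\langle #1 \rangle}

\title[Spherical equations in almost linear time]{Spherical quadratic equations in free metabelian groups in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solvability of spherical quadratic equations with a bounded number $m$ of variables in a free metabelian group can be decided in almost linear expected time. The problem is fixed-parameter tractable with a doubly exponential dependence on $m$, which is necessary under the Exponential Time Hypothesis. In fixed rank, fixed-parameter tractability extends to all orientable quadratic equations.
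\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be the free metabelian group with basis $a_1,\dots,a_n$. We consider equations
\begin{equation}\label{eq:main}
  [x_1,y_1]\cdots[x_g,y_g]=z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1}
\end{equation}
in the unknowns $x_j,y_j,z_i$, where $[x,y]=xyx^{-1}y^{-1}$ and the {\em coefficients} $c_i\in M_n$ are given as words. This is the standard form of an {\em orientable quadratic equation} of genus $g$. The equation is {\em spherical} if $g=0$. Its {\em size} is $N=g+m+\sum_i|c_i|$, and the {\em Diophantine problem} asks whether it has a solution in $M_n$.

Spherical equations with $m=1$ form the word problem, solved in nearly linear time in \cite{MRUV}. Those with $m=2$ form the conjugacy problem, solved in polynomial time in \cite{Vas}; see \cite{Ush} for randomized algorithms. Lysenok and Ushakov \cite{LU16} showed that the Diophantine problem for spherical equations in $M_n$, $n\ge2$, is $\NP$-complete, and that for fixed $m$ it can be decided in time $N^{O(nm)}$. In \cite{LU21} they extended $\NP$-completeness, and polynomial time for a bounded number of variables, to all equations \eqref{eq:main}. Ushakov and Weiers \cite{UW24,UW25} obtained related results for wreath products of abelian groups. The algorithms for $M_n$ enumerate the abelian images of the $z_i$, so the degree of the polynomial grows with $m$.

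We remove this dependence and determine the cost of removing it. Below, a {\em Las Vegas} algorithm is a randomized algorithm whose answer is always correct, and its running time is the expected one. ETH is the Exponential Time Hypothesis. We prove that:
\begin{itemize}
\item
for fixed $m$ and $n$, spherical equations in $M_n$ are decided by a Las Vegas algorithm in time $N^{1+o(1)}$ (Theorem \ref{th:linear}). If $m$ and $n$ are part of the input, then for every $\eps>0$ they are decided in expected time
$$
  2^{2^{O(rm\log m)}}+n^{O(1)}N^{1+\eps},\qquad r=\min(m,n)
$$
(Corollary \ref{co:fpt});
\item
under ETH, spherical equations in $M_2$ cannot be decided in time $2^{2^{o(m)}}N^{O(1)}$ (Theorem \ref{th:double});
\item
for fixed $n$, equations \eqref{eq:main} of arbitrary genus are decided deterministically in time $2^{2^{O(m\log m)}}+N^{O(1)}$ (Theorem \ref{th:orientable});
\item
under ETH, the last exponent of $N$ must grow with $n$, even for a bounded number of variables. In particular, the almost linear bound does not extend to all orientable equations (Theorem \ref{th:clique}).
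\end{itemize}
For spherical equations in fixed rank, the exponent of $N$ is thus optimal, and the dependence on $m$ is optimal under ETH up to the factor $\log m$ in the top exponent. We leave open whether this factor, or the randomness in the almost linear algorithm, can be removed. Non-orientable equations are not treated.

We start from the reduction in \cite{LU16}, which asks for shifts of $m$ given chains with zero sum. A character turns this condition into a linear equation in roots of unity. Averaging over its Galois conjugates gives a very short list of candidates for the relative position of some two chains, and a search tree of depth $o(\log N)$ combines these lists. Galois conjugates were used to count solutions of such equations by Evertse \cite{Ev}. We compute the list from residues modulo small primes, an idea from sparse Fourier algorithms, see \cite{Iw}.

\subsection*{Preliminaries: chains and solvability criteria}

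Algorithms run on a random access machine, and logarithms are to base $2$. Adding trivial coefficients, we assume $m\ge2$. When $n$ is part of the input we assume $n\le N$, since generators absent from the equation can be killed by a retraction. Linear algebra over $\MZ$ takes polynomial time \cite{KB}.

Let $c\mapsto\bar c$ be the map from $M_n$ onto its abelianization $A=\MZ^n$, and let $|v|$ be the $\ell^1$-norm of an integer vector $v$. Abelian groups $T$ are written additively, and $t^u$ is the element of the group ring $\MZ[T]$ corresponding to $u\in T$. Elements $f\in\MZ[T]^n$ are stored as lists of nonzero terms, and $\|f\|$ is the sum of the absolute values of their coefficients. Homomorphisms and characters of $T$ are extended linearly to $\MZ[T]^n$.

The chain of a word in the Cayley graph of $A$ is given by the map $\si:M_n\to\MZ[A]^n$ such that $\si(a_i)$ is the $i$th basis vector and $\si(cd)=\si(c)+t^{\bar c}\si(d)$. Substituting $t=1$ in $\si(c)$ gives $\bar c$. For $L\le A$, let $\tau_L(c)$ be the image of $\si(c)$ in $\MZ[A/L]^n$. If $\bar c\in L$, then
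$$
  \tau_L(cd)=\tau_L(c)+\tau_L(d),\qquad \tau_L(zcz^{-1})=t^{\bar z}\tau_L(c).
$$
Let $\phi:M_n'\to\La^2A$ be the homomorphism with $\phi([c,d])=\bar c\wedge\bar d$. We regard $\La^2L$ as a subgroup of $\La^2A$.

Put $Q=\sgp{\bar c_1,\dots,\bar c_m}$. We assume $\sum_i\bar c_i=0$, since otherwise \eqref{eq:main} has no solution. For $w\in A^m$ and any $z_i$ with $\bar z_i=w_i$, put
$$
  h(w)=\phi(z_1c_1z_1^{-1}\cdots z_mc_mz_m^{-1})=\sum_i w_i\wedge\bar c_i+\phi(c_1\cdots c_m).
$$
We use the following results of Lysenok and Ushakov.

\begin{proposition}\label{pr:known}\leavevmode
\begin{itemize}
\item[(a)] \cite[Corollary 2.5]{LU16} A spherical equation is solvable if and only if $\sum_i t^{w_i}\tau_Q(c_i)=0$ for some $w\in A^m$.
\item[(b)] \cite[Lemma 2.1 and Proposition 2.2]{LU16} If $\tau_L(c)=0$, then $c\in M_n'$ and $\phi(c)\in\La^2L$.
\item[(c)] \cite[Proposition 8 and the discussion after it]{LU21} Equation \eqref{eq:main} is solvable if and only if there are $u,v\in A^g$ and $w\in A^m$ such that, for $L=Q+\sgp{u_1,v_1,\dots,u_g,v_g}$,
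\begin{equation}\label{eq:criterion}
  \sum_i t^{w_i}\tau_L(c_i)=0,\qquad \sum_j u_j\wedge v_j\equiv h(w)\pmod{Q\wedge L}.
\end{equation}
\end{itemize}
\end{proposition}

In (c), the sign of the terms $w_i\wedge\bar c_i$ is the one corresponding to conjugation $zcz^{-1}$.

\section{Sums of shifts in finite abelian groups}

Let $T$ be a direct sum of $k$ finite cyclic groups, and let $f_1,\dots,f_m\in\MZ[T]^n$ satisfy $\sum_i\|f_i\|\le N$. In this section we find all $\al\in T^m$ with
\begin{equation}\label{eq:shifts}
  t^{\al_1}f_1+\dots+t^{\al_m}f_m=0.
\end{equation}
Throughout, $X$ is a number exceeding a suitable absolute constant, such that
\begin{equation}\label{eq:range}
  |T|,\ N,\ n\le X,\qquad k,\ m\le\log\log X.
\end{equation}
Put
$$
  b=\lceil\sqrt{\log X}\,\rceil,\qquad \delta(X)=\frac{\log\log\log X}{\log\log X},\qquad e(\theta)=\exp(2\pi\sqrt{-1}\,\theta).
$$
A quantity is {\em negligible} if it is at most $\exp O((\log X)^{2/3})$, and $\mu$ stands for any such quantity. For instance, $(\log X)^{O(bkm^2)}$ is negligible. Note that $\mu\le X^{O(\delta(X))}$.

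Complex numbers are computed with error $X^{-C}$ for a large constant $C$. All comparisons below leave room for this error. We also use the classical estimate $d/\varphi(d)=O(\log\log X)$ for $d\le X$, where $\varphi$ is Euler's function.

The group $T$ may be much larger than $N$, so we cannot run through its characters. The first lemma is a substitute for doing so.

\begin{lemma}\label{le:character}
Let $G$ be a quotient of $T$ and let $0\ne F\in\MZ[G]$, $\|F\|\le s\le X^2$. A Las Vegas algorithm finds a character $\chi$ of $G$ with $\chi(F)\ne0$ in time $s\mu$.
\end{lemma}

\begin{proof}
Consider first a sum $P(y)=\sum_{u\in U}\be_u e(uy/d)$, where $d\le X$, $U\subseteq\MZ/d$, $|U|\le s$ and $|\be_u|\le s$. Suppose that $u_0\in U$ satisfies $|\be_{u_0}|\ge\frac12\max_u|\be_u|$ and $|\be_{u_0}|\ge1/X$. We show how to find $y$ with $|P(y)|\ge|\be_{u_0}|/4$.

Choose a random unit $a$ modulo $d$. If $v\in\MZ/d$ has order $d'>1$, then $va/d$ is uniformly distributed modulo $1$ over the reduced fractions with denominator $d'$. Summing the geometric progression, we see that for any $H$ the expectation of $|\sum_{0\le j<H}e(jva/d)|$ is at most
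$$
  \frac1{\varphi(d')}\sum_{1\le l\le d'/2}\frac{d'}l=O(\log^2X).
$$
Hence, for a suitable power of two $H=O(s\log^2X)$, with probability at least $1/2$ we have
$$
  \Bigl|\frac1H\sum_{0\le j<H}P(ja)\,e(-u_0ja/d)-\be_{u_0}\Bigr|\le\frac{|\be_{u_0}|}2 .
$$
In that case $|P(ja)|\ge|\be_{u_0}|/2$ for some $j<H$.

We compute all the values $P(ja)$ by the Taylor expansion method of \cite{AD}. Write $ua/d=(i_u+\theta_u)/H$ with $i_u\in\MZ$ and $0\le\theta_u<1$. Then
$$
  P(ja)=\sum_{l\ge0}\frac{(2\pi\sqrt{-1}\,j/H)^l}{l!}\sum_{u\in U}\be_u\theta_u^l\,e(i_uj/H).
$$
The first $O(\log X)$ terms give the required precision, and each inner sum is computed for all $j$ by one fast Fourier transform of length $H$. This takes time $s\mu$. We repeat with a new $a$ until some computed value has modulus at least $|\be_{u_0}|/3$.

Now decompose $G$ into at most $k$ cyclic groups, so that $F$ is a polynomial in at most $k$ variables. Substitute roots of unity for the variables one at a time. At each step, choose a term whose coefficient has at least half the maximal modulus, and apply the above procedure to the terms that agree with it in all the other remaining variables. The maximal modulus of a coefficient drops by a factor of at most $8$. It therefore stays at least $8^{-k}\ge2/X$, and at the end $\chi(F)\ne0$.
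\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le:list}
Let $d\le X$, $\zeta=e(1/d)$ and $l\le m$. Let $P_1,\dots,P_l\in\MZ[t]/(t^d-1)$ satisfy $\sum_i\|P_i\|\le N$, and suppose that not all $P_i(\zeta)$ are zero. A Las Vegas algorithm finds, in time $N\mu$, a set $Z\subseteq\MZ/d$ of size $(\log\log X)^{O(1)}$ such that every solution $\al\in(\MZ/d)^l$ of
\begin{equation}\label{eq:roots}
  \zeta^{\al_1}P_1(\zeta)+\dots+\zeta^{\al_l}P_l(\zeta)=0
\end{equation}
satisfies $\al_i-\al_j\in Z$ for some $i\ne j$.
\end{lemma}

\begin{proof}
{\em Step 1: choosing conjugates.}
Call $y\in\MZ/d$ {\em good} if it is a unit and $\max_i|P_i(\zeta^y)|\ge1/N$. The conjugates of a nonzero algebraic integer $P_i(\zeta)$ have modulus at most $N$, and their product is a nonzero integer. So at least half of the units are good. Thus the proportion of good elements in $\MZ/d$ is at least $2/K_0$, for an integer $K_0=O(\log\log X)$.

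Put $K=m^2K_0$ and $s=1600K^4b$, and consider the first $s$ primes $p>2^b$. Let $\Sigma$ be the set of pairs $(p,a)$, where $p$ is one of these primes and $0\le a<p$. It has negligible size. Give $(p,a)$ the weight $1/(sp)$, so that the total weight is $1$. Choose $y_0\in\MZ/d$ at random and put
$$
  y_{p,a}=y_0+\lfloor ad/p\rfloor,\qquad \theta_{p,a}=ad/p-\lfloor ad/p\rfloor .
$$
Evaluate all $P_i(\zeta^{y_{p,a}})$. Using these values, {\em mark} some of the pairs, so that every pair with $y_{p,a}$ good is marked, and for every marked pair $y_{p,a}$ is a unit and $\max_i|P_i(\zeta^{y_{p,a}})|\ge1/(2N)$. The expected weight of the marked pairs is at least $2/K_0$. Hence this weight is at least $1/K_0$ with probability at least $1/K_0$. Repeat the choice of $y_0$ until this happens. The expected time is $N\mu$, and the rest of the algorithm is deterministic.

{\em Step 2: a large correlation.}
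For a marked pair $(p,a)$ and $y=y_{p,a}$, put
$$
  \xi_i(p,a)=P_i(\zeta^y)\Big/\Bigl(\sum_j|P_j(\zeta^y)|^2\Bigr)^{1/2}.
$$
For the other pairs put $\xi_i(p,a)=0$. Let $\al$ satisfy \eqref{eq:roots}. At a marked pair, the automorphism $\zeta\mapsto\zeta^y$ gives $\sum_i\xi_i\zeta^{\al_iy}=0$. Taking the squared modulus, we get
$$
  \sum_{i\ne j}\xi_i\bar\xi_j\,\zeta^{(\al_i-\al_j)y}=-1 .
$$
Consequently, for some $i\ne j$, the weighted average of $\xi_i\bar\xi_j\zeta^{(\al_i-\al_j)y}$ over $\Sigma$ has modulus at least $1/K$.

Let $\be\in[0,d)$ be the integer representing $\al_i-\al_j$. Let $\ga\in[0,1)$ be a multiple of $1/(30K)$ within $1/(30K)$ of $\be/d$. In the identity
$$
  \zeta^{\be y_{p,a}}=\zeta^{\be y_0}\,e(\be a/p)\,e(-\theta_{p,a}\be/d),
$$
replacing the last factor by $e(-\theta_{p,a}\ga)$ causes an error of less than $1/(4K)$. For $x\in\MZ/p$ define
$$
  C_p(x)=\frac1p\sum_{0\le a<p}\xi_i(p,a)\,\overline{\xi_j(p,a)}\,e(-\theta_{p,a}\ga)\,e(xa/p).
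$$
The average of $|C_p(\be)|$ over the $s$ primes is at least $3/(4K)$. Since $|C_p|\le1$, we have $|C_p(\be)|\ge1/(2K)$ for at least $s/(4K)=400K^3b$ primes.

{\em Step 3: decoding.}
The functions $C_p$ depend on the solution only through the triple $(i,j,\ga)$. For each of the at most $30m^2K$ triples, compute a set $R$ of pairs $(p,x)$ that contains all pairs with $|C_p(x)|\ge1/(2K)$ and only pairs with $|C_p(x)|\ge1/(4K)$. Parseval's identity gives $\sum_x|C_p(x)|^2\le1$, so
$$
  |R|\le16K^2s=25600K^6b .
$$
For an integer $\be\in[0,d)$, let $R_\be$ be the set of pairs $(p,\be\bmod p)$ lying in $R$. Call $\be$ a {\em candidate} if $|R_\be|\ge400K^3b$.

A product of $b$ of our primes exceeds $2^{b^2}\ge d$. Hence any $b$ elements of $R_\be$ determine $\be$. If there were $200K^3$ candidates, each of their sets $R_\be$ would have at least $200K^3b$ elements outside the others, giving $|R|\ge40000K^6b$. So there are fewer than $200K^3$ candidates. We find them by applying the Chinese remainder theorem to the $b$-element subsets of $R$ with distinct primes, and $|R|^b$ is negligible.

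Let $Z$ consist of the candidates for all triples. Then $|Z|=O(m^2K^4)$, and $Z$ has the required property by Step 2.
\end{proof}

\begin{proposition}\label{pr:cosets}
Under the assumptions \eqref{eq:range}, the solution set of \eqref{eq:shifts} is a union of $X^{O(m\delta(X))}$ cosets of subgroups of $T^m$. They can be listed by a Las Vegas algorithm in time $NX^{O(m\delta(X))}$, and deterministically in time $NX^{1+O(m\delta(X))}$.
\end{proposition}

\begin{proof}
Put $E=b!$. Consider a coset $C=\al+S$, where $S\le T^m$ is given by at most $km$ generators. A character $\chi$ of $T$ defines a partition $\Pi(S,\chi)$ of $\set{1,\dots,m}$, in which $i$ and $j$ share a block if $\chi(s_i)=\chi(s_j)$ for all $s\in S$. For a set $J$ of indices put $F_J=\sum_{i\in J}t^{\al_i}f_i$ and $s_J=s_{\min J}$. Then, for $s\in S$,
\begin{equation}\label{eq:blocks}
  \chi\Bigl(\sum_i t^{\al_i+s_i}f_i\Bigr)=\sum_{J\in\Pi(S,\chi)}\chi(s_J)\,\chi(F_J).
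\end{equation}
Call $\chi$ {\em active} on $C$ if \eqref{eq:blocks} is nonzero for some $s\in S$. The characters $s\mapsto\chi(s_J)$ of $S$ are distinct, hence linearly independent. So $\chi$ is active if and only if $\chi(F_J)\ne0$ for some block $J$. Call $\chi$ {\em stable} on $C$ if $\Pi(S,\chi)=\Pi(ES,\chi)$.

We build a tree of cosets with root $T^m$. There are three cases at a node $C$.
\begin{itemize}
\item[(i)]
No character is active. Then $C$ consists of solutions. It is a leaf, and we output it.
\item[(ii)]
Some active character $\chi$ is stable. Write $\chi(u)=e(\lambda(u)/d)$ with $d=|T|$ and $\lambda:T\to\MZ/d$. Choose a coordinate in which not all vectors $\chi(F_J)$, $J\in\Pi(S,\chi)$, vanish. Apply Lemma \ref{le:list} to this coordinate of the elements $\lambda(F_J)$, obtaining a set $Z$. The children of $C$ are the nonempty cosets
$$
  \set{\al+s \mid s\in S,\ \lambda(s_i-s_j)=z},
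$$
where $z\in Z$ and $i,j$ lie in different blocks. By \eqref{eq:blocks}, they cover all solutions in $C$. Their number is at most $(\log\log X)^{O(1)}$.
\item[(iii)]
There are active characters, but none is stable. The children of $C$ are the cosets of $ES$ in $C$. Their number is at most $E^{km}$.
\end{itemize}

We count the steps of each type along a branch. In case (ii), the index in $S$ of the new subgroup is the order of the character $s\mapsto\chi(s_i-s_j)$ of $S$. By stability this character is nontrivial on $ES$, so its order does not divide $b!$ and exceeds $b$. Hence there are at most
$$
  \frac{\log|T^m|}{\log b}\le\frac{2m\log X}{\log\log X}
$$
steps of type (ii).

Next, take a node of type (iii) and a character $\chi$ active on it. Then $\chi$ is active on all its ancestors, and so is unstable on those of type (iii). The number of blocks of $\Pi(S,\chi)$ never increases along the branch. It decreases at every step of type (iii) up to and including the chosen one. So a branch has at most $m-1$ steps of type (iii).

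The tree is therefore finite, and the union of the output cosets is the solution set. Along any branch, the product of the numbers of children is at most
$$
  E^{km^2}(\log\log X)^{O(m\log X/\log\log X)}=X^{O(m\delta(X))}.
$$
This bounds the number of leaves. Since the depth is negligible, the number of nodes has a bound of the same form.

It remains to recognize the cases and to find $\chi$ in time $N\mu$ per node. Let $S_{ij}=\set{s_i-s_j\mid s\in S}$, a subgroup of $T$ with at most $km$ given generators. Fix $E'\in\set{1,E}$ and a partition $\Pi$, and write $i\sim j$ if $i$ and $j$ share a block of $\Pi$. We have $\Pi(S,\chi)=\Pi(E'S,\chi)=\Pi$ if and only if $\chi$ factors through $G=T/\sum_{i\sim j}S_{ij}$ and is nontrivial on $E'S_{ij}$ whenever $i\not\sim j$. The active characters with this property are exactly the characters of $G$ that do not vanish on at least one of the elements
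$$
  F_J\prod_{i<j,\ i\not\sim j}\bigl(1-t^{E'g_{ij}}\bigr)\in\MZ[G]^n,
$$
where $J\in\Pi$ and each $g_{ij}$ runs over the generators of $S_{ij}$.

Over all $\Pi$ there are at most $m^{m+1}(km)^{m^2}$ such elements, each with norm at most $2^{m^2}N$. We expand them and collect terms by sorting, in time $N\mu$. For $E'=1$ this tells us whether there is an active character. For $E'=E$ it tells us whether there is an active stable one, and if so Lemma \ref{le:character} finds one.

Finally, the only random choices are $a$ in Lemma \ref{le:character} and $y_0$ in Lemma \ref{le:list}. Each has at most $X$ values, and the algorithm recognizes success. Trying all values gives the deterministic bound.
\end{proof}

\section{Spherical quadratic equations}

To apply Proposition \ref{pr:cosets}, we replace $A/Q$ by a finite group. Let $V\subseteq A$ be the set of images of the prefixes of the words $c_i$, including the empty prefix and the whole words. All $\si(c_i)$ are supported in $V$, and $|V|\le N$. Let $D$ be the set of sums of $m$ elements of $V-V$, and put
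$$
  \Omega=(D+V)-(D+V).
$$
We have $|D|\le N^{2m}$ and $|\Omega|\le N^{4m+2}$, and the elements of $\Omega$ have norm at most $5N^2$. Hence $|\Omega|\le N^{O(r)}$, where $r=\min(m,n)$.

The next lemma is a form of the cluster argument in \cite[Proposition 2.6]{LU16}.

\begin{lemma}\label{le:lift}
Let $\pi:A\to T$ be a homomorphism to an abelian group, and let $\al\in T^m$ satisfy $\sum_i t^{\al_i}\pi\si(c_i)=0$. Then there is $w\in D^m$ with the following properties.
\begin{itemize}
\item[(a)] There is a partition of $\set{1,\dots,m}$ such that, for each block $J$, the element $\al_i-\pi(w_i)$ is the same for all $i\in J$, and $\sum_{i\in J}\bar c_i=0$.
\item[(b)] We have $\sum_i t^{w_i}\tau_L(c_i)=0$ for every $L\le A$ with $\Omega\cap L=\Omega\cap\ker\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Join $i$ and $j$ if the sets $\al_i+\pi(V)$ and $\al_j+\pi(V)$ meet, and take the connected components as blocks. Chains from different blocks have disjoint supports, so $\sum_{i\in J}t^{\al_i}\pi\si(c_i)=0$ for each block $J$. Substituting $t=1$ gives $\sum_{i\in J}\bar c_i=0$.

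Choose a rooted spanning tree in each block, and put $w_i=0$ at the root. If $j$ is a child of $i$, choose $v,v'\in V$ with $\al_i+\pi(v)=\al_j+\pi(v')$ and put $w_j=w_i+v-v'$. Then $w\in D^m$ and (a) holds. It follows that $\pi$ kills $\sum_i t^{w_i}\si(c_i)$. This element is supported in $D+V$, where congruence modulo $L$ coincides with congruence modulo $\ker\pi$. This proves (b).
\end{proof}

\begin{lemma}\label{le:minors}
Let $L\le\MZ^l$ have rank $\rho$ and be generated by vectors of norm at most $R$, and let $v\in\MZ^l$.
\begin{itemize}
\item[(a)] The torsion subgroup $B$ of $\MZ^l/L$ is generated by $\rho$ elements, and $|B|\le R^\rho$.
\item[(b)] If $v$ has infinite order modulo $L$, then $0<|\lambda(v)|\le R^\rho|v|$ for some homomorphism $\lambda:\MZ^l/L\to\MZ$.
\item[(c)] If $q>R^\rho|v|$ is a multiple of $|B|$ and $v\in L+q\MZ^l$, then $v\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
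Part (a) follows from the Smith normal form, since $|B|$ divides every $\rho\times\rho$ minor of the matrix of generators. For (b), take $\rho$ independent generators. Let $\lambda(x)$ be a minor of order $\rho+1$ of the matrix formed by them and $x$, chosen to be nonzero at $x=v$. For (c), write $v\equiv qx\pmod L$. Every $\lambda(v)$ is divisible by $q$, so $v$ has finite order modulo $L$ by (b). Then so does $x$, and $qx\in L$.
\end{proof}

\begin{theorem}\label{th:linear}
There is a Las Vegas algorithm which, given $n$ and a spherical equation in $M_n$ with $m+1\le\log\log N$, decides its solvability in time
$$
  n^{O(1)}N^{1+O(rm\,\delta(N))},\qquad r=\min(m,n),
$$
with absolute implied constants. In particular, for fixed $m$ and $n$ the Diophantine problem for spherical equations is decidable in expected time $N^{1+o(1)}$.
\end{theorem}

\begin{proof}
Compute a decomposition $A/Q=B\oplus\MZ^l$ with $B$ finite, in time $(n\log N)^{O(1)}$. The rank of $Q$ is at most $r$, so $B$ is generated by $r$ elements and $|B|\le N^r$. Fix an integer $q=N^{O(r)}$ with $q\ge10N^{r+2}|\Omega|$, and put $T=B\oplus\MZ/q$. Let $\pi:A\to T$ be induced by the identity on $B$ and a uniformly random homomorphism $\MZ^l\to\MZ/q$.

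Let $v\in\Omega\setminus Q$. If $v$ has finite order modulo $Q$, then $\pi(v)\ne0$. Otherwise, the greatest common divisor of its coordinates in $\MZ^l$ is at most $5N^{r+2}$ by Lemma \ref{le:minors}(b). So $\pi(v)=0$ with probability at most $5N^{r+2}/q$. Therefore, with probability at least $1/2$,
\begin{equation}\label{eq:faithful}
  \Omega\cap\ker\pi=\Omega\cap Q .
\end{equation}

Apply Proposition \ref{pr:cosets} to $f_i=\pi\si(c_i)$, with $k\le r+1$ and $N\le X=N^{O(r)}$. If \eqref{eq:shifts} has no solution, then neither has the spherical equation, by Proposition \ref{pr:known}(a). Otherwise take one solution $\al$, construct $w$ as in Lemma \ref{le:lift}, and test whether $\sum_i t^{w_i}\tau_Q(c_i)=0$. If so, the equation is solvable. If not, start again with a new $\pi$.

Any answer given is correct, and an answer is given whenever \eqref{eq:faithful} holds. Computing the $f_i$, constructing $w$ and testing it take time $N(n\log N)^{O(1)}$, using sorting to find equal elements. Proposition \ref{pr:cosets} takes time $NX^{O(m\delta(X))}\le N^{1+O(rm\delta(N))}$.
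\end{proof}

\begin{corollary}\label{co:fpt}
For every $\eps>0$, the Diophantine problem for spherical equations, with $m$ and $n$ part of the input, is decided by a Las Vegas algorithm in time $2^{2^{O(rm\log m)}}+n^{O(1)}N^{1+\eps}$. The first implied constant depends on $\eps$.
\end{corollary}

\begin{proof}
Let $C$ be a large constant depending on $\eps$. If $\log\log N\ge Crm\log m$, then $rm\,\delta(N)\le(3+\log C)/C$, and we use Theorem \ref{th:linear}. Otherwise we test the condition of Proposition \ref{pr:known}(a) for all $w\in D^m$, which suffices by Lemma \ref{le:lift} with $T=A/Q$. This takes time $N^{O(m^2)}\le2^{2^{O(rm\log m)}}$.
\end{proof}

We now show that two exponentials are needed. ETH states that, for some $c>0$, satisfiability of 3-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{c\nu})$. Our reductions are deterministic, so the randomized form of ETH gives the same lower bounds for randomized algorithms. We use the {\em sparse zero-one problem}:
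\begin{itemize}
\item
{\em Input:} A system of integer linear equations in $\nu$ unknowns. Each equation has at most five unknowns, with coefficients $\pm1$, and each unknown occurs in one, two or three equations.
\item
{\em Question:} Does the system have a solution in $\set{0,1}^\nu$?
\end{itemize}
Under ETH there is $c_0>0$ such that this problem cannot be decided in time $O(2^{c_0\nu})$. Indeed, by \cite{IPZ}, ETH remains equivalent when the number of variables is replaced by the number of clauses. Replacing the occurrences of a variable by copies linked in a cycle of implications makes each variable occur at most three times. A clause then becomes the equation saying that the sum of its literals is $1+x+x'$, with new unknowns $x,x'$.

\begin{lemma}\label{le:encode}
Consider a system of equations
$$
  \sum_{i=1}^m t^{\al_i}f_{ij}=0\qquad(j=1,\dots,l)
$$
over $\MZ[\MZ/q]$, in unknowns $\al_1,\dots,\al_m\in\MZ/q$. In time polynomial in $m$, $l$, $q$ and $\sum\|f_{ij}\|$, one can construct a spherical equation in $M_2$ with $m$ coefficients that is solvable if and only if the system is.
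\end{lemma}

\begin{proof}
Let $Q=\sgp{q\bar a_1}$, so that $\MZ[A/Q]=\MZ[t,y^{\pm1}]/(t^q-1)$. With $U=1+t+\dots+t^{q-1}$, we have
$$
  \tau_Q(a_1^q)=(U,0),\qquad\tau_Q([a_1,a_2])=(1-y,\ t-1).
$$
Put $F_i=\sum_j y^jf_{ij}$. Let $d_i$ be a product of $\|F_i\|$ conjugates of $[a_1,a_2]^{\pm1}$, by words of length at most $q+l$, such that $\tau_Q(d_i)=F_i\cdot(1-y,t-1)$. Put $\eps_1=1-m$, $\eps_2=\dots=\eps_m=1$, and $c_i=a_1^{q\eps_i}d_i^m$. The elements $\bar c_i$ generate $Q$. By Proposition \ref{pr:known}(a), the spherical equation with these coefficients is solvable if and only if
$$
  \sum_i t^{\al_i}y^{\be_i}\bigl(\eps_i(U,0)+mF_i\cdot(1-y,t-1)\bigr)=0
$$
for some $\al_i\in\MZ/q$ and $\be_i\in\MZ$. Modulo $m$ this reads $U\sum_i y^{\be_i}\equiv0$, which forces $\be_1=\dots=\be_m$. The terms with $U$ then cancel. Since $1-y$ is not a zero divisor, what remains is equivalent to $\sum_i t^{\al_i}F_i=0$, that is, to the given system.
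\end{proof}

\begin{theorem}\label{th:double}
Assume ETH and let $n\ge2$. No algorithm decides spherical equations in $M_n$ in time $2^{2^{o(m)}}N^{O(1)}$.
\end{theorem}

\begin{proof}
Since $M_2$ is a retract of $M_n$, we may take $n=2$. Fix a large constant $C$, consider a sparse zero-one system with $\nu$ large, and put $l=\lceil C\log\nu\rceil$. We may assume that its constant terms have absolute value at most $5$. We will store all $\nu$ unknowns in the residues of $2l+1$ shifts modulo different primes.

Colour the unknowns with $l$ colours, so that unknowns in a common equation have different colours and each colour is used at most $2\nu/l+1$ times. This can be done greedily: an unknown shares an equation with at most $12$ others, and at most $l/2$ colours can already have been used $2\nu/l$ times or more. Let $\ga(x)$ be the colour of $x$.

Each equation shares a colour with $O(\nu/l)$ other equations. So we can greedily divide the equations into $O(\nu/l)$ classes such that no two equations in a class share a colour. Assign distinct primes $2,3,5,\dots$ to the classes, and let $q$ be their product. Then
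$$
  \log q=O\bigl((\nu/l)\log\nu\bigr)=O(\nu/C),
$$
with an absolute implied constant. For an unknown $x$, let $q_x$ be the product of the primes assigned to the equations containing $x$. The numbers $q_x$ for distinct unknowns of the same colour are coprime.

Introduce shifts $\al_0$ and $\al_\ga,\al'_\ga$ for $1\le\ga\le l$, all in $\MZ/q$. For each unknown $x$, impose the condition
\begin{equation}\label{eq:bit}
  t^{\al_{\ga(x)}}+t^{\al'_{\ga(x)}}\equiv(1+t)\,t^{\al_0}\pmod{t^{q_x}-1}.
\end{equation}
For each equation $\sum_x k_xx=k_0$, with assigned prime $p$, impose the condition
\begin{equation}\label{eq:clause}
  \sum_x k_x\bigl(t^{\al_{\ga(x)}}-t^{\al_0}\bigr)\equiv k_0(t-1)\,t^{\al_0}\pmod{t^p-1}.
\end{equation}
For $d\mid q$, a congruence modulo $t^d-1$ becomes an equivalent equation in $\MZ[\MZ/q]$ after multiplication by $(t^q-1)/(t^d-1)$. So this is a system as in Lemma \ref{le:encode}.

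The conditions are invariant under a common shift, so we may take $\al_0=0$. Then \eqref{eq:bit} says that $(\al_{\ga(x)},\al'_{\ga(x)})\equiv(\hat x,1-\hat x)\pmod{q_x}$ for some $\hat x\in\set{0,1}$. By the Chinese remainder theorem, every choice of the bits $\hat x$ arises in this way. Since $t^{\hat x}-1=\hat x(t-1)$, condition \eqref{eq:clause} then says that $\sum_x k_x\hat x=k_0$. Hence the new system is solvable if and only if the zero-one system is.

Lemma \ref{le:encode} gives, in time $2^{O(\nu/C)}$, an equivalent spherical equation with $m=2l+1$ and $N\le2^{O(\nu/C)}$. An algorithm as in the statement would decide it in time $2^{\nu^{o(1)}}2^{O(\nu/C)}$. For large $C$ this contradicts ETH.
\end{proof}

\section{Orientable quadratic equations}

Fix $n$. If $g\ge n$, then \eqref{eq:criterion} holds with $w=0$, $v_j=\bar a_j$ for $j\le n$, and suitable $u_j$. So we may assume $g<n$.

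Call a vector {\em small} if its norm is $N^{O(1)}$, with a constant depending only on $n$. Call a lattice small if it is generated by small vectors. In bounded dimension, a small lattice has a small basis. Likewise, a solvable integer linear system with small coefficients has a small solution and a small kernel.

Bounds of the following kind are the main tool of \cite{LU21}, and the symplectic step below comes from there. We include a short proof of the form we need.

\begin{lemma}\label{le:small}
If \eqref{eq:criterion} has a solution, then it has one with all $u_j,v_j$ small.
\end{lemma}

\begin{proof}
For lattices $P\le L\le A$ and $\omega\in\La^2L$, say that $(u_j,v_j)_{j\le g}$ {\em realizes} $(L,P,\omega)$ if
$$
  L=P+\sgp{u_1,v_1,\dots,u_g,v_g},\qquad\sum_j u_j\wedge v_j\equiv\omega\pmod{P\wedge L}.
$$

Take a solution of \eqref{eq:criterion} and apply Lemma \ref{le:lift} to $A\to A/L$. By part (a) of that lemma, passing to the new $w$ does not change $h(w)$ modulo $Q\wedge L$. So we may assume that $w\in D^m$, and then $h(w)$ is small.

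Let $L_1$ be the intersection of $L$ with the rational span of $\Omega\cap L$. It contains $Q$ and is a direct summand of $L$. It is small, being generated by a maximal independent subset of $\Omega\cap L$ and by points of the parallelepiped spanned by that subset. As $\Omega\cap L_1=\Omega\cap L$, we have $\sum_i t^{w_i}\tau_{L_1}(c_i)=0$. By Proposition \ref{pr:known}(b), $h(w)\in\La^2L_1$. Applying a retraction $L\to L_1$ to the $u_j,v_j$, we obtain a realization of $(L_1,Q,h(w))$. Any realization of this triple, together with $w$, satisfies \eqref{eq:criterion}.

It now suffices to show, by induction on $g$, that a small realizable triple $(L,P,\omega)$ has a small realization. If $L/P$ is finite, which includes the case $g=0$, replace the $u_j,v_j$ by small representatives modulo $P$.

Otherwise choose a decomposition $L=\sgp{x}\oplus L'$ with $P\le L'$ and with $x$ and $L'$ small. Write $\omega=x\wedge y+\omega'$, where $y\in L'$ and $\omega'\in\La^2L'$ are small. The $x$-coordinates of a realization form a primitive vector of $\MZ^{2g}$. The group $\mathrm{Sp}_{2g}(\MZ)$ acts on realizations and is transitive on primitive vectors. So we may assume that $u_1=x+x'$ with $x'\in L'$, and that all the other $u_j,v_j$ lie in $L'$. Comparing components in $\La^2L=(x\wedge L')\oplus\La^2L'$ gives
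\begin{equation}\label{eq:split}
  v_1\equiv y\pmod P,\qquad x'\wedge y+\sum_{j\ge2}u_j\wedge v_j\equiv\omega'\pmod{P\wedge L'}.
\end{equation}
Thus $(u_j,v_j)_{j\ge2}$ realizes the small triple $(L',P+\sgp y,\omega')$. Replace it by a small realization. The second congruence in \eqref{eq:split} is then a solvable linear system for $x'\in L'$, so it has a small solution. Putting $u_1=x+x'$ and $v_1=y$ completes the induction.
\end{proof}

\begin{theorem}\label{th:orientable}
For fixed $n$, a deterministic algorithm decides the solvability of \eqref{eq:main} in time $2^{2^{O(m\log m)}}+N^{O(1)}$. The implied constants depend only on $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:small}, it suffices to consider $N^{O(1)}$ small tuples $(u,v)$, and to decide for each whether some $w$ satisfies \eqref{eq:criterion}. Fix $(u,v)$, and with it $L$. Put $\omega=\sum_j u_j\wedge v_j$. Applying Lemma \ref{le:minors} to $L\le A$ and to $Q\wedge L\le\La^2A$, we find $q\le N^{O(1)}$ such that:
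\begin{itemize}
\item $\Omega\cap(L+qA)=\Omega\cap L$;
\item if $w\in D^m$ and $h(w)-\omega\in Q\wedge L+q\La^2A$, then $h(w)-\omega\in Q\wedge L$.
\end{itemize}
Let $T=A/(L+qA)$, and let $f_i$ be the image of $\si(c_i)$ in $\MZ[T]^n$. The map $h$ induces an affine map $\bar h:T^m\to\La^2A/(Q\wedge L+q\La^2A)$.

We claim that the required $w$ exists if and only if \eqref{eq:shifts} has a solution $\al$ with $\bar h(\al)\equiv\omega$. Necessity is clear. Conversely, given $\al$, Lemma \ref{le:lift} yields $w\in D^m$ satisfying the first condition in \eqref{eq:criterion}. By part (a) of the lemma, $h(w)$ represents $\bar h(\al)$. The second condition follows from the choice of $q$.

Let $C$ be a large constant depending on $n$. If $\log\log N\ge Cm\log m$, then Proposition \ref{pr:cosets} applies with $X=N^{O(1)}$ and $m\delta(X)=O(1)$. It lists the cosets of solutions deterministically in time $N^{O(1)}$, and on each coset the condition $\bar h(\al)\equiv\omega$ is a linear system. Otherwise we try all $\al\in T^m$, in time $N^{O(m)}\le2^{2^{O(m\log m)}}$.
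\end{proof}

Unlike in the spherical case, the exponent of $N$ has to depend on the rank.

\begin{theorem}\label{th:clique}
Assume ETH. For every $\kappa$ there are $n$, $g$ and $m$ such that equations \eqref{eq:main} in $M_n$ with these $g$ and $m$ cannot be decided in time $O(N^\kappa)$.
\end{theorem}

\begin{proof}
Fix $k\ge2$. Let $\Gamma$ be a simple graph with vertex set $\MF_p$, where $p$ is prime. We construct an equation that is solvable if and only if $\Gamma$ has a clique of size $k$.

Identify vectors over $\MF_p$ with characters by means of the standard scalar product. Call a line $\ell$ through the origin of $\MF_p^3$ {\em allowed} if it contains a vector $(1,x,y)$ with $x$ and $y$ adjacent. Put
$$
  F=\sum_{\ell\text{ not allowed}}\Bigl(p\sum_{u\in\ell^\perp}t^u-\sum_{u\in\MF_p^3}t^u\Bigr)\in\MZ[\MF_p^3].
$$
The summand for $\ell$ has value $p^3$ at the nonzero characters in $\ell$, and value $0$ at all other characters. So $F$ vanishes exactly at $0$ and on the allowed lines. Also $\|F\|=O(p^5)$.

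Take the free metabelian group on generators $a_0,\dots,a_k$ and $b_{ij}$, $1\le i<j\le k$. Let $Q$ be generated by the $p\bar a_i$ and the $\bar b_{ij}$, so that $A/Q=\MF_p^{k+1}$. Let $F_{ij}\in\MZ[A/Q]$ be the copy of $F$ in the coordinates $0,i,j$. A nonzero character $\xi\in\MF_p^{k+1}$ kills all $F_{ij}$ if and only if $\xi_0\ne0$ and the elements $\xi_1/\xi_0,\dots,\xi_k/\xi_0$ are pairwise adjacent.

Let $c_1$ be a product of conjugates of the $b_{ij}^{\pm1}$, by words of length $O(p)$, such that the $b_{ij}$-coordinate of $\tau_Q(c_1)$ is $2F_{ij}$ for all $i<j$. Its other coordinates are zero, and $\bar c_1=0$. Let the remaining coefficients be the consecutive pairs $a_i^p,a_i^{-p}$ and $b_{ij},b_{ij}^{-1}$, and put $g=k$. Then the $\bar c_i$ generate $Q$, the numbers $n,g,m$ depend only on $k$, and $N=O(k^2p^6)$. The product $c_1\cdots c_m=c_1$ becomes trivial when the $b_{ij}$ are killed. Hence $h(w)$ has zero image in $\La^2(A/Q)$ for every $w$.

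Suppose that \eqref{eq:criterion} holds. Then $\sum_j u_j\wedge v_j=0$ in $\La^2\MF_p^{k+1}$. This says that the $k+1$ rows of the matrix with columns $u_1,v_1,\dots,u_k,v_k$ span an isotropic subspace of the symplectic space $\MF_p^{2k}$. They are therefore dependent, and $L\ne A$. The $b_{ij}$-coordinate of the first condition in \eqref{eq:criterion} has the form
$$
  2t^{w_1}F_{ij}+t^{w'}-t^{w''}=0\quad\text{in }\MZ[A/L].
$$
Reduction modulo $2$ shows that the last two terms cancel. So all $F_{ij}$ vanish in $\MZ[A/L]$, and any nontrivial character of $A/L$ gives a clique.

Conversely, let $\xi$ be a character given by a clique, and let $L/Q=\ker\xi$. All multiples of $\xi$ kill the $F_{ij}$, so $\sum_i\tau_L(c_i)=0$. By Proposition \ref{pr:known}(b), $h(0)\in\La^2L$. The group $\La^2L/(Q\wedge L)=\La^2(L/Q)$ embeds in $\La^2(A/Q)$, so $h(0)\in Q\wedge L$. Hence \eqref{eq:criterion} holds with $w=0$, $v=0$, and $u_1,\dots,u_k$ lifting a basis of $L/Q$.

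Finally, take a sparse zero-one system in $\nu$ unknowns and divide its equations into $k$ almost equal parts. Take as vertices the zero-one solutions of the individual parts, and join compatible solutions of different parts. Add isolated vertices to make their number a prime $p\le2^{O(\nu/k)}$. This graph has a clique of size $k$ if and only if the system is solvable. An algorithm with running time $O(N^\kappa)$ would thus decide the system in time $2^{O((\kappa+1)\nu/k)}$, which contradicts ETH for large $k$.
\end{proof}

\end{document}
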